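\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\omin}{\omega^{\mathrm{in}}}
\newcommand{\omout}{\omega^{\mathrm{out}}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\Ew}{\mathrm{Ew}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title[A short proof for the interchange process with reversals]
{A short proof of the Poisson--Dirichlet limit\\
for the interchange process with reversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

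\begin{abstract}
Bj\"ornberg, Kotowski, Lees and Mi\l o\'s proved that the rescaled cycle
sizes of the supercritical interchange process with reversals on the
complete graph converge to $\PD(\tfrac12)$. We give a short,
self-contained proof of their theorem. We show that the loops connect
any fixed number of sampled points by an asymptotically uniform perfect
matching. The argument needs no prior construction of macroscopic
cycles, no estimate on their orientation, and no split-merge coupling.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Several quantum spin systems can be rewritten as models of random loops.
In T\'oth's representation of the Heisenberg ferromagnet \cite{T}, the
loops come from random transpositions, that is, from the interchange
process. Aizenman and Nachtergaele \cite{AN} represented the
antiferromagnet using reversals instead, and Ueltschi \cite{U} obtained
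\textsc{xxz}-models by mixing the two.

On the complete graph, with no weight on the number of loops, the law of
the large cycles is known. Schramm \cite{S} proved that it is
asymptotically Poisson--Dirichlet with parameter $1$ when there are only
transpositions. Bj\"ornberg, Kotowski, Lees and Mi\l o\'s \cite{BKLM}
proved that any positive proportion of reversals changes the parameter
to $\tfrac12$. This paper gives a simpler proof of the second result. We
begin by describing the model.

\subsection{Definitions}

Let $V_n=\{1,\dots,n\}$ be the vertex set of the complete graph, and let
$S^1=\mathbb R/\mathbb Z$. A \emph{link} consists of an edge $\{u,v\}$, a
\emph{height} in $S^1$, and a mark, which is \emph{cross} or \emph{bar}.
Under $\PP_\beta$, the heights of the links on each edge form a Poisson
process of intensity $\beta/(n-1)$, independently for different edges.
Each link is independently a cross with probability $\nu$ and a bar with
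probability $1-\nu$. We write $\om$ for the set of links. Almost surely
their heights are distinct.

The \emph{loops} of $\om$ are built from the circles $\{v\}\times S^1$.
For each link on $\{u,v\}$, cut the circles of $u$ and $v$ at its height.
This leaves upper ends $u^+,v^+$ and lower ends $u^-,v^-$, which are
rejoined by the rule
\begin{equation}\label{eq:rule}
\text{cross: }\ u^+v^-\text{ and }u^-v^+,\qquad\qquad
\text{bar: }\ u^+v^+\text{ and }u^-v^-.
\end{equation}
These two joins are the \emph{passages} of the link, and the resulting
closed curves are the loops. Thus a loop keeps its vertical direction at
a cross and reverses it at a bar. The \emph{cycles} are the classes of
the partition of $V_n$ in which $u$ and $v$ are equivalent if $(u,0)$ and
$(v,0)$ lie on the same loop. (In \cite{BKLM} a cycle also carries an
order and directions, which do not affect its size.)

Let $G(\om)$ be the multigraph on $V_n$ with one edge for each link, and
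let $V_G$ be the vertex set of its largest component. Every cycle lies
within a component of $G(\om)$. We abbreviate `with probability tending
to $1$ as $n\to\infty$' to w.h.p.

\subsection{Main result}

For $\beta>1$ let $z(\beta)$ be the positive solution of
$1-z=e^{-\beta z}$; it is continuous in $\beta$. Up to parallel edges,
$G(\om)$ is a binomial random graph $G(n,p)$ with $np\to\beta$. By the
results of Erd\H os and R\'enyi \cite{ER}, the following holds.
\begin{itemize}[leftmargin=3em]
\item[(ER)] For $\beta>1$, the size of the largest component, the size of
the second largest component and the number of isolated vertices, each
divided by $n$, converge in probability to $z(\beta)$, $0$ and
$e^{-\beta}$ respectively.
\end{itemize}

Let $\fX_\om$ be the decreasing sequence of the numbers $|C|/|V_G|$, where
$C$ runs over all cycles, padded with zeros. The Poisson--Dirichlet
distribution $\PD(\theta)$ is the law of the decreasing rearrangement of
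$\big(B_i\prod_{j<i}(1-B_j)\big)_{i\ge1}$, where the $B_i$ are independent
$\mathrm{Beta}(1,\theta)$ variables.

\begin{thm}[{\cite[Theorem 1.1]{BKLM}}]\label{thm:main}
Fix $\beta>1$ and $\nu\in[0,1)$. Under $\PP_\beta$, the sequence $\fX_\om$
converges in law to $\PD(\tfrac12)$ as $n\to\infty$. In fact, for every
$\eps>0$ and all large $n$, one can couple $\om$ with
$\cY\sim\PD(\tfrac12)$ so that
\[
\PP\big(\|\fX_\om-\cY\|_\infty<\eps\big)>1-\eps .
\]
\end{thm}

Besides (ER) and elementary probability, we quote two results. Both are
stated where they are used: the Ewens sampling formula \eqref{eq:ewens}
and the Poincar\'e inequality for Poisson processes \eqref{eq:poincare}.

\subsection{Outline and related works}

The proof has three parts. In Section~\ref{sec:few} we show that a
component of $G(\om)$ carries only $o(n)$ loops, even after an arbitrary
set of links is deleted. This holds because the graph has few short
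circuits.

In Section~\ref{sec:gluing} we study a finite model. A family of closed
curves carries $4N$ \emph{pins} and is cut open at $k$ \emph{roots}. The
pins are paired uniformly, and half of the pairs are glued by crosses and
half by bars. If there are $o(N)$ curves and every piece cut out by the
roots carries a pin, then the $2k$ loose ends become connected by an
almost uniform perfect matching. The reason is that, as the gluings are
revealed, the curve leaving one loose end is at almost every step
equally likely to hit each of the others.

In Section~\ref{sec:PD} we find this model inside $\om$, using the links
at heights in a thin interval $(0,\delta)$. A single bar glues two
vertices by a bar. Two bars through an otherwise isolated vertex glue
them by a cross. So for every $\nu<1$, including $\nu=0$, both kinds of
gluing are plentiful, and we may select equally many of each. A uniform
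matching induces the sampling formula of $\PD(\tfrac12)$, and the theorem
follows.

The proof in \cite{BKLM}, which is the only earlier one we know of, takes
a different route. It adapts Schramm's multi-scale construction of
macroscopic cycles. It then proves, through winding estimates for a
continuous-time exploration, that long segments of cycles are traversed
upwards and downwards about equally often. Finally it adapts Schramm's
coupling of split-merge chains. We use none of these steps. In
particular, selecting equally many gluings of each kind replaces the
orientation estimates, which we do not recover.

Several of our tools have earlier sources. Setting aside a few links and
adding them afterwards is the sprinkling method, also used in \cite{S}.
Bounds on the number of loops were used to produce large loops by
Berestycki \cite{B}, and on sparse random graphs by
Poudevigne-Auboiron \cite{PA} and Klippel \cite{K}. The model of
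Section~\ref{sec:gluing} is a non-orientable version of the random gluing
of polygons. For orientable gluings, $\PD(1)$ limits were proved by
Gamburd \cite{G} and by Chmutov and Pittel \cite{CP} using characters,
and by Budzinski, Curien and Petri \cite{BCP} using \emph{peeling}, an
exploration with precursors in \cite{BM,PS}. We borrow peeling from
\cite{BCP}, the work closest to Section~\ref{sec:gluing}, but use none of
its estimates. Klippel, Lees and M\"onch \cite{KLM} have already found a
uniform pairing inside an interchange process, on Galton--Watson trees,
and applied \cite{BCP} to it to obtain infinite cycles. The connection
between uniform matchings and the parameter $\tfrac12$ is classical, see
for example \cite{Pip}. The passage from finite samples to cycle sizes
goes back to Kingman \cite{Ki}.

\section*{Notation}
\begin{center}
\begin{tabular}{ll}
$L$ & bound on the number of loops in a component (Section \ref{sec:few})\\
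$k$, $4N$ & numbers of roots and pins\\
$M$ & matching of the root ends after all pins are glued\\
$q_t$ & $1/(4N-2t-1)$, the chance of a given partner at step $t$\\
$p_t$ & proportion of crosses among the pairs not yet revealed\\
$j_t$, $\ell_t$ & number of unfinished paths, length of the active path\\
$X_t$ & number of pins on rings of length at most $3$\\
$\omin$, $\omout$ & links with heights inside and outside $(0,\delta)$\\
$A$, $I$ & largest component and isolated vertices of $G(\omout)$
\end{tabular}
\end{center}

\section{Few loops}\label{sec:few}

This section contains the only a priori estimate on loops that we need.
Let $L=L(\om)$ be the largest number of loops of $\om'$ in a single
component of $G(\om')$, maximised over all $\om'\subseteq\om$.

\begin{lemma}\label{lem:few}
For fixed $\beta$ we have $\EE_\beta[L]=o(n)$.
\end{lemma}

\begin{proof}
Fix $\om'\subseteq\om$. A loop of $\om'$ projects to a closed walk in
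$G(\om')$. Suppose that the links it uses form a tree. A closed walk on a
tree crosses each edge an even number of times, so the loop uses both
passages of each of these links. Hence, whenever it contains an arc of a
circle between consecutive links, it also contains the two adjacent arcs.
It therefore covers every circle that it visits, and uses all links
attached to those circles. So it is the only loop in its component.

Fix $K\ge2$. Any other loop either uses more than $K$ links, or uses all
the links of some circuit of length at most $K$. (Two parallel links
count as a circuit of length $2$.) Each link is used by at most two
loops. Writing $Z_K$ for the number of circuits of length at most $K$ in
$G(\om)$, we get
\[
L\le 1+\frac{2|\om|}{K}+2Z_K .
\]
Now $\EE_\beta|\om|=\beta n/2$, and
$\EE_\beta[Z_K]\le\sum_{r=2}^K\big(\tfrac{n\beta}{n-1}\big)^r$ is bounded
in $n$. Thus $\limsup_n\EE_\beta[L]/n\le\beta/K$, and $K$ is arbitrary.
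\end{proof}

\section{Random gluings}\label{sec:gluing}

In this section we introduce the finite model and show that it produces
an almost uniform matching. The precise statement is
Proposition~\ref{prop:gluing}. An integer $k\ge2$ is fixed throughout.

\subsection{Definitions}

A \emph{diagram} consists of $k$ points called \emph{roots}, finitely many
points called \emph{pins}, two \emph{ends} $x^+,x^-$ for each of these
points $x$, and a perfect matching of all the ends. The pairs of this
matching are called \emph{strands}.

If we join the two ends of every pin, the strands link up into $k$
\emph{paths}, which connect the root ends in pairs, and some closed
\emph{rings}. The \emph{length} of a path or ring is the number of pins on
it. A path of length $0$ is called \emph{finished}, and so are its two
root ends.

To \emph{glue} two pins $u,v$ by a cross or a bar, we join their ends
according to \eqref{eq:rule}, concatenate the strands that meet there,
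and delete $u$ and $v$. Closed curves with no ends left on them are
discarded. The result is a diagram with two fewer pins, in which every
finished path is still present.

A \emph{scheme} on $4N$ pins is a partition of them into $2N$ pairs, of
which $N$ are declared crosses and $N$ bars. Performing all these
gluings leaves a perfect matching $M$ of the $2k$ root ends. We call $M$
the \emph{outcome}; it does not depend on the order of the gluings.

\begin{proposition}[The outcome is almost uniform]\label{prop:gluing}
For every $\eps>0$ there is $\kappa>0$ with the following property.
Consider a diagram with $4N$ pins, where $N\ge1/\kappa$, with at most
$\kappa N$ rings and with no finished path. If the scheme is chosen
uniformly, then for every perfect matching $m$ of the root ends,
\[
\Big|\PP(M=m)-\frac1{(2k-1)!!}\Big|\le\eps .
\]
\end{proposition}

It suffices to prove that $\PP(M=m)\to1/(2k-1)!!$ along any sequence of
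diagrams with $N\to\infty$, with $o(N)$ rings and with no finished path.
We fix such a sequence for the rest of the section.

\subsection{Peeling}

We reveal and glue the pairs of the scheme one at a time. Let $\cF_t$ be
the information available after $t$ gluings. At that time, let $j_t$ be
the number of unfinished paths and $p_t$ the proportion of crosses among
the $2N-t$ unrevealed pairs. Put $q_t=1/(4N-2t-1)$. We stop at the first
time $\sigma$ with $j_\sigma\le1$, when $M$ is determined.

Step $t$, which leads from time $t<\sigma$ to time $t+1$, is as follows.
Let $e$ be the first unfinished root end in some fixed order. Its path is
called \emph{active}, and has length $\ell_t\ge1$. The strand from $e$
leads to an end $a$ of a pin $u$. We reveal the partner $v$ of $u$ and the
type of this pair, and glue. Let $b$ be the end of $v$ which is joined to
$a$.

Given $\cF_t$, the remaining scheme is uniform among those with the
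remaining numbers of crosses and bars. So $v$ is uniform among the
$1/q_t$ other pins, and independently the pair is a cross with
probability $p_t$. Consequently,
\begin{equation}\label{eq:law}
\text{each end of a pin other than $u$ equals $b$ with probability
$p_tq_t$ or $(1-p_t)q_t$.}
\end{equation}

Let $\ell'_t$ be the length of the path from $e$ after the gluing. There
are three cases, and in each the paths and rings not mentioned are
unchanged.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The pin $v$ lies on a ring of length $s$. The active path absorbs
the ring, and $\ell'_t=\ell_t+s-2$.
\item The pin $v$ lies on a path, and leaving $v$ through $b$ we pass
$i\ge0$ further pins and arrive at a root end $f\ne e$. The new path from
$e$ ends at $f$, and $\ell_t'=i$. If $v$ was not on the active path, the
two leftover pieces form a path of length at least $\ell_t-1$. If it was,
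the pins between $u$ and $v$, if any, form a new ring.
\item The pin $v$ lies on the active path and $b$ faces towards $e$. The
stretch between $u$ and $v$ is reversed, and $\ell'_t=\ell_t-2$.
\end{enumerate}
In case (ii), the pair $(f,i)$ determines $b$. If a new ring is formed,
its length also determines $b$.

Fix $\alpha\in(0,1)$ and put $T=\lfloor2(1-\alpha)N\rfloor$. Constants in
$O(\cdot)$ may depend on $k$ and $\alpha$. For $t\le T$ we have
$q_t=O(1/N)$, and
\begin{equation}\label{eq:sumq}
\sum_{t<T}q_t\longrightarrow\tfrac12\log(1/\alpha).
\end{equation}
Let $X_t$ be the number of pins on rings of length at most $3$ at time
$t$, and set
\[
\xi_t=|p_t-\tfrac12|+q_tX_t .
\]

\begin{lemma}\label{lem:xi}
$\max_{t\le T\wedge\sigma}\xi_t\to0$ in probability.
\end{lemma}

\begin{proof}
Up to time $T\wedge\sigma$, the process $p_t$ is a martingale started at
$\tfrac12$ with increments $O(1/N)$. Doob's inequality gives
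$\EE[\max_t(p_t-\tfrac12)^2]=O(1/N)$.

Next, $X_0=o(N)$. The process $X_t$ increases, by at most $3$, only when a
ring of length at most $3$ is formed. At step $t$ this has conditional
probability at most $3q_t$. Hence
$\EE[\max_tX_t]\le X_0+9\sum_{t<T}q_t=o(N)$.
\end{proof}

We may therefore choose numbers $\eta=\eta_N\to0$ such that
$\PP(\max_{t\le T\wedge\sigma}\xi_t>\eta)\to0$. We take $N$ so large that
$\eta\le\tfrac18$, and define the stopping time
\[
\tau=T\wedge\sigma\wedge\min\{t:\xi_t>\eta\}.
\]

\begin{lemma}[The active path is rarely short]\label{lem:short}
$\EE\big[\#\{t<\tau:\ell_t\le2\}\big]=O(1)$.
\end{lemma}

\begin{proof}
On $\{t<\tau\}$ we bound the contribution of each case to
$\EE[2^{-\ell'_t}\mid\cF_t]$. In case (i), rings with $s\ge4$ contribute at
most $\tfrac14\,2^{-\ell_t}$. Rings with $s\le3$ are hit with probability
$q_tX_t\le\tfrac18$, so they contribute at most
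$\tfrac18\cdot2\cdot2^{-\ell_t}$. Case (ii) contributes at most
$2kq_t\sum_{i\ge0}2^{-i}=4kq_t$, and case (iii) at most
$\ell_tq_t2^{2-\ell_t}\le2q_t$. Altogether,
\[
\EE[2^{-\ell'_t}\mid\cF_t]\le\tfrac12\,2^{-\ell_t}+(4k+2)q_t .
\]
If $t+1<\tau$ then $\ell_{t+1}\ge\ell'_t$, because the end $e$ is replaced
only when $\ell'_t=0$. Thus $y_t=\EE[2^{-\ell_t};\,t<\tau]$ satisfies
$y_{t+1}\le\tfrac12y_t+O(1/N)$. Summing gives $\sum_{t<T}y_t=O(1)$, and
$\PP(\ell_t\le2,\,t<\tau)\le4y_t$.
\end{proof}

\begin{lemma}[The paths finish in time]\label{lem:time}
$\limsup_{N}\PP(j_\tau\ge2)\le4k/\log(1/\alpha)$.
\end{lemma}

\begin{proof}
If $t<\tau$, there is an unfinished path other than the active one. Its
two outermost strands lead to two ends of pins other than $u$, and if $b$
is one of these ends then a path is finished. By \eqref{eq:law} this has
conditional probability at least $2(\tfrac12-\eta)q_t\ge q_t/2$. At most
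$k$ steps can finish a path, so
\[
k\ge\EE\Big[\sum_{t<\tau}\frac{q_t}2\Big]
\ge\PP(\tau=T)\sum_{t<T}\frac{q_t}{2}.
\]
If $j_\tau\ge2$, then $\tau=T$ or $\xi_\tau>\eta$. The claim follows from
\eqref{eq:sumq} and the choice of $\eta$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:gluing}}

Fix $m$. If every path finished by time $t$ connects a pair of $m$, put
$Q_t=1/(2j_t-1)!!$, where $(-1)!!=1$. Otherwise put $Q_t=0$. This is the
probability of obtaining $m$ by matching the unfinished root ends
uniformly. We have $Q_0=1/(2k-1)!!$, and $Q_t=\mathbf 1\{M=m\}$ when
$j_t\le1$. Moreover $Q_t\in[0,1]$ changes only when a path is finished,
and stays at $0$ once it gets there. We show that it is nearly a
martingale.

Suppose first that $t<\tau$, $\ell_t\ge3$ and $Q_t>0$. Then a path can be
finished only in case (ii) with $i=0$. Exactly one path is then finished,
and it connects $e$ to $f$. Each of the $2j_t-1$ unfinished root ends
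$f\ne e$ arises in this way from exactly one $b$, since its strand leads
to a pin other than $u$. By \eqref{eq:law}, each $f$ has probability
within $\eta q_t$ of $q_t/2$. One of them is the partner of $e$ in $m$,
and gives $Q_{t+1}-Q_t=(2j_t-2)Q_t$. Each of the other $2j_t-2$ gives
$Q_{t+1}-Q_t=-Q_t$. The main terms cancel, leaving
\[
\big|\EE[Q_{t+1}-Q_t\mid\cF_t]\big|\le4k\eta q_t .
\]

Suppose next that $t<\tau$ and $\ell_t\le2$. By (i)--(iii), a path can be
finished only if $v$ lies on a ring of length $1$ or is the first or last
pin of a path. Hence
\[
\big|\EE[Q_{t+1}-Q_t\mid\cF_t]\big|\le q_t(X_t+2k)\le\eta+O(1/N).
\]

Summing over $t<\tau$, and using \eqref{eq:sumq} for the first bound and
Lemma~\ref{lem:short} for the second, we get
$|\EE[Q_\tau]-Q_0|=O(\eta+1/N)\to0$. Also
$|\PP(M=m)-\EE[Q_\tau]|\le\PP(j_\tau\ge2)$. Lemma~\ref{lem:time} now gives
\[
\limsup_{N}\Big|\PP(M=m)-\frac1{(2k-1)!!}\Big|
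\le\frac{4k}{\log(1/\alpha)} .
\]
Letting $\alpha\downarrow0$ completes the proof. \qed

\section{The Poisson--Dirichlet limit}\label{sec:PD}

We now return to the loop model, with $\beta>1$ and $\nu\in[0,1)$ fixed.
We first identify the limiting partition of $k$ sampled vertices, and then
deduce Theorem~\ref{thm:main}.

Let $x=(x_1,x_2,\dots)$ be a probability vector, possibly random. Given
$x$, draw $k$ independent indices with law $x$, and partition
$\{1,\dots,k\}$ according to which draws agree. We call this the
\emph{$k$-sample partition} of $x$. The Ewens sampling formula
\cite[Theorem~3.2]{Pit} states that, for $x\sim\PD(\theta)$, it equals a
given partition $\pi$ with block sizes $k_1,\dots,k_r$ with probability
\begin{equation}\label{eq:ewens}
\Ew_\theta(\pi)=
\frac{\theta^r\prod_{i=1}^r(k_i-1)!}{\theta(\theta+1)\cdots(\theta+k-1)} .
\end{equation}

Let $\fX'_\om$ be defined like $\fX_\om$, but using only the cycles
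contained in $V_G$. This is a probability vector. Its $k$-sample partition
$\Pi_k$ records which of $k$ independent uniform vertices of $V_G$ lie in
the same cycle.

\begin{proposition}\label{prop:sample}
For every $k\ge2$ and every partition $\pi$ of $\{1,\dots,k\}$, we have
$\PP(\Pi_k=\pi)\to\Ew_{1/2}(\pi)$ as $n\to\infty$.
\end{proposition}

\subsection{Connectors}

Fix $\delta>0$ so small that $\beta'=(1-\delta)\beta>1$ and
$z(\beta')>\beta\delta$. Let $\omin$ consist of the links with heights in
$(0,\delta)$, and let $\omout=\om\setminus\omin$. These two sets are
independent. Let $A$ be the vertex set of the largest component of
$G(\omout)$, with ties broken by a fixed rule, and let $I$ be its set of
isolated vertices. By (ER), applied with $\beta'$, we have
$|A|/n\to z(\beta')$ and $|I|/n\to e^{-\beta'}$ in probability.

A \emph{connector} with \emph{terminals} $u,v\in A$, $u\neq v$, is a
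component of $G(\omin)$ of one of the following two types.
\begin{itemize}[leftmargin=*]
\item \emph{Bar type}: a single bar on $\{u,v\}$.
\item \emph{Cross type}: one bar on $\{u,w\}$ and one on $\{w,v\}$, where
$w\in I$.
\end{itemize}
Write $u^-=(u,0)$ and $u^+=(u,\delta)$, and similarly for $v$. A connector
joins these four points as in \eqref{eq:rule}, according to its type. For
the bar type this is the definition. For the cross type, a loop entering
at $u^-$ moves up, crosses to $w$ and moves down. Since $w$ has no other
links, it goes round until it meets the second bar. It then crosses to
$v$, moves up and leaves at $v^+$. Likewise $u^+$ is joined to $v^-$,
through the other arc of the circle of $w$.

The next lemma is the only place where $\nu<1$ is used.

\begin{lemma}\label{lem:connectors}
There is $\gamma>0$ such that w.h.p.\ there are at least $\gamma n$
connectors of each type.
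\end{lemma}

\begin{proof}
Condition on $\omout$. We may assume that $|A|\ge z(\beta')n/2$ and
$|I|\ge e^{-\beta'}n/2$. With $\lambda=\beta\delta/(n-1)$, the expected
numbers of connectors of the two types are
\[
\binom{|A|}{2}(1-\nu)\lambda\,e^{-(2n-3)\lambda}
\qquad\text{and}\qquad
\binom{|A|}{2}|I|\,(1-\nu)^2\lambda^2e^{-(3n-6)\lambda}.
\]
For large $n$ both exceed $2\gamma n$, for some
$\gamma=\gamma(\beta,\nu,\delta)>0$.

The Poincar\'e inequality \cite[Theorem~18.7]{LP} states that a
square-integrable function $F$ of a Poisson process $\zeta$ with intensity
measure $\mu$ satisfies
\begin{equation}\label{eq:poincare}
\operatorname{Var}F(\zeta)\le
\int\EE\big[(F(\zeta\cup\{y\})-F(\zeta))^2\big]\,\mu(dy).
\end{equation}
Adding a link to $\omin$ changes either count by at most $2$. So both
variances are at most $4\,\EE|\omin|=2\beta\delta n$, and Chebyshev's
inequality applies.
\end{proof}

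\subsection{Proof of Proposition \ref{prop:sample}}

Let $U$ be the set of vertices of $A$ which meet no link of $\omin$. Since
$|U|\ge|A|-2|\omin|$, and $|\omin|$ is Poisson with mean $\beta\delta n/2$,
we have w.h.p.
\begin{equation}\label{eq:U}
|U|\ge\big(z(\beta')-\beta\delta-o(1)\big)n .
\end{equation}
Put $N=\lfloor\gamma n\rfloor$. Let $\cE$ be the event that $|U|\ge k$ and
there are at least $N$ connectors of each type. Then $\PP(\cE)\to1$, and we
work on $\cE$.

\smallskip\noindent\emph{The diagram.}
Choose $N$ connectors of each type uniformly at random, and call their
$4N$ terminals pins. Independently, choose distinct roots
$x_1,\dots,x_k$ uniformly from $U$. Let $P$ be the set of all pins and
roots, and let $\om'$ be $\om$ with the chosen connectors removed.

No link of $\om'$ meets the segments $\{x\}\times(0,\delta)$, $x\in P$.
Delete these segments from the loops of $\om'$. The curves that were cut
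open pair up the ends $x^-=(x,0)$ and $x^+=(x,\delta)$, $x\in P$, and so
define a diagram. The chosen connectors define a scheme on its pins, and
putting them back performs the gluings of this scheme. Let $M$ be the
outcome. Then two roots lie in the same cycle of $\om$ exactly when they
lie on the same closed curve formed by the pairs of $M$ and the pairs
$x_i^+x_i^-$.

\smallskip\noindent\emph{Symmetry.}
Condition on $\omout$, and let a permutation of $A$ relabel the endpoints
of the links of $\omin$, the chosen connectors and the roots. This
preserves $\cE$ and the joint law of these objects. On the event that $P$
equals a given set, the permutations of that set leave $\om'$ unchanged,
because no link of $\om'\cap\omin$ meets $P$. They also act transitively
on the ways of choosing $k$ ordered roots from $P$ and a scheme on the
other $4N$ points. Therefore:
\begin{quote}
Given $(\om',P)$, the roots form a uniform $k$-tuple of distinct points of
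$P$. Given also the roots, the scheme is uniform.
\end{quote}

\smallskip\noindent\emph{The hypotheses of Proposition \ref{prop:gluing}.}
Since $\omout\subseteq\om'$, the set $P\subseteq A$ lies in one component
of $G(\om')$. So at most $L$ loops of $\om'$ meet $P\times\{0\}$, and the
diagram has at most $L$ rings.

Next, condition on $(\om',P)$. At most $L$ points of $P$ are alone on their
loop, so $x_i$ is such a point with probability at most $L/(4N)$ (here we
use the smaller of $L$ and the number of loops meeting $P\times\{0\}$,
which is determined by $(\om',P)$). If $x_i$ is not alone, each of its two
strands leads to another point of $P$, which is a root with conditional
probability at most $k/(4N)$. Taking expectations, the probability that
$\cE$ holds and the diagram has a finished path is at most
$k(\EE[L]+2k)/(4N)$.

By Lemma~\ref{lem:few}, this bound tends to $0$, and $L/N\to0$ in
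probability. Proposition~\ref{prop:gluing}, applied conditionally on
$\om'$, $P$ and the roots, shows that $M$ converges in law to a uniform
perfect matching.

\smallskip\noindent\emph{The partition.}
The number of matchings which join $h$ given roots into a single closed
curve is $(2h-2)(2h-4)\cdots2=2^{h-1}(h-1)!$. Hence the probability that
the cycles of $\om$ partition the roots according to $\pi$ tends to
\[
\frac{\prod_{i=1}^r2^{k_i-1}(k_i-1)!}{(2k-1)!!}=\Ew_{1/2}(\pi).
\]

It remains to compare the roots with independent uniform vertices of
$V_G$. By (ER), w.h.p.\ $G(\om)$ has only one component of size at least
$|A|$, and then $U\subseteq A\subseteq V_G$. In this case $k$ independent
uniform vertices of $V_G$, conditioned to be distinct elements of $U$,
have the law of the roots. Given $\om$, the conditioning fails with
probability at most $k(1-|U|/|V_G|)+k^2/|V_G|$. By \eqref{eq:U} and (ER),
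\[
\limsup_{n}\big|\PP(\Pi_k=\pi)-\Ew_{1/2}(\pi)\big|
\le k\Big(1-\frac{z((1-\delta)\beta)-\beta\delta}{z(\beta)}\Big).
\]
The left side does not depend on $\delta$, and the right side tends to $0$
as $\delta\downarrow0$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

For a decreasing probability vector $x$, let $\widehat x$ be the
decreasing sequence of block sizes of its $k$-sample partition, divided by
$k$ and padded with zeros. The number of draws equal to $i$ is binomial
with parameters $k$ and $x_i$, and decreasing rearrangement does not
increase distances in $\|\cdot\|_\infty$. Hence
\begin{equation}\label{eq:empirical}
\EE\|x-\widehat x\|_\infty^2\le\sum_i\frac{x_i(1-x_i)}k\le\frac1k .
\end{equation}

Given $\eps\in(0,1)$, fix $k>18/\eps^3$, and let $\cY\sim\PD(\tfrac12)$. By
Proposition~\ref{prop:sample} and \eqref{eq:ewens}, the $k$-sample
partitions of $\fX'_\om$ and $\cY$ can be coupled to agree w.h.p. Extend
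this coupling by sampling $\om$ and $\cY$ from their conditional laws given
the respective partitions.

The entries of $\fX_\om$ which are missing from $\fX'_\om$ come from
components other than $V_G$. By (ER) they are w.h.p.\ all smaller than
$\eps/3$, and then $\|\fX_\om-\fX'_\om\|_\infty<\eps/3$. Applying
\eqref{eq:empirical} and Markov's inequality to $\fX'_\om$ and to $\cY$, we
conclude that
\[
\PP\big(\|\fX_\om-\cY\|_\infty\ge\eps\big)
\le\frac{18}{k\eps^2}+o(1),
\]
which is less than $\eps$ for all large $n$. \qed

\end{document}
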